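\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{paralist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{asm}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathcal C_\infty}
\newcommand{\LL}{\mathcal L}
\newcommand{\En}{\mathcal E}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\epsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}

\begin{document}

\title[Biased random walk on free field level sets]{Return and slowdown probabilities for biased random walk on level sets of the three-dimensional Gaussian free field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a random walk with a bias of strength $\lambda$ on the infinite cluster of $\{\ph\ge h\}$, where $\ph$ is the Gaussian free field on $\Z^3$ and $h$ is below the critical level $h_*$. Without bias, the return probability is known to be of order $n^{-3/2}$. We show that for every supercritical level and every nonzero bias the quenched return probability is $\exp\{-\LL(n)^{1/3+o(1)}\}$ and the annealed one is $\LL(n)^{-1+o(1)}$, where $\log\LL(n)=\frac{\pi(h_*-h)^2}{12\lambda}\frac{\log n}{\log\log n}$. We also find the quenched backtracking exponents, the size of the bridge, and the threshold up to which a slowdown costs as much as a return. The same estimates give the rotationally invariant asymptotics of the truncated two-point function predicted by Goswami, Rodriguez and Severo.
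\end{abstract}
\maketitle

\section{Introduction}
Let $\ph=(\ph_x)_{x\in\Z^3}$ be the Gaussian free field, that is, the centered Gaussian field whose covariance is the Green function $g$ of the discrete time simple random walk. Its law is denoted by $\P$. Given a level $h\in\R$, a site $x$ is \emph{open} if $\ph_x\ge h$. There is a finite critical level $h_*$ such that the open sites have a unique infinite cluster $\C$ if $h<h_*$, and no infinite cluster if $h>h_*$ \cite{BLM,RS}. Given $\lambda>0$ and a unit vector $\ell\in\R^3$, let
\[
\mu(x,y)=e^{\lambda(x+y)\cdot\ell}\,\mathbf 1\{x,y\text{ are open neighbors}\},\qquad \mu(x)=\sum_y\mu(x,y).
\]
The biased random walk $X_n$ steps from $x$ to $y$ with probability $\mu(x,y)/\mu(x)$, and stays at $x$ if $\mu(x)=0$. For a fixed field, its law started from $x$ is the quenched law $P^x_\ph$, with expectation $E^x_\ph$. The superscript is dropped when $x=0$. We write $\P_0=\P(\cdot\mid 0\in\C)$, and the annealed law is $\E_0[P_\ph(\cdot)]$.

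On Bernoulli percolation clusters, the first rigorous results on this walk are due to Berger, Gantert and Peres \cite{BGP} and Sznitman \cite{Sz03}. The speed is positive for a weak bias and zero for a strong one, because dead ends that point along the bias act as traps. Fribergh and Hammond \cite{FH} proved that the transition is sharp. On the level sets of the free field, the walk without bias behaves as it does in the independent case. In particular, its return probability is of order $n^{-3/2}$ throughout the supercritical phase \cite{Sap,DGRS}. With a bias, long-range correlations matter much more. Fribergh and Popov \cite{FP} showed that on the interlacement set in $\Z^3$, which has the same decay of correlations, any bias along a coordinate axis makes the walk slower than every power of $n$.

We study the probability that the biased walk fails to advance. For transient walks in a one-dimensional random environment, slowdown and backtracking probabilities were found in \cite{DPZ,GZ,FGP}, and the return probability and the size of the bridge in \cite{GP}. To our knowledge, no such result has been published for a strongly correlated percolation cluster. There the walk can search for a trap in all directions, the existence of a trap is not a monotone event, and there is no independent regeneration structure. We work in the following setting.

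\begin{asm}\label{asm}
The level satisfies $h<h_*$, the strength $\lambda$ is positive, and $\ell$ is any unit vector.
\end{asm}

The results are expressed through the function
\[
\LL(n)=\exp\left\{\frac{\pi(h_*-h)^2}{12\lambda}\cdot\frac{\log n}{\log\log n}\right\}.
\]
Roughly speaking, a trap that can hold the walk for time $n$ occurs once in every $\LL(n)$ sites. Our main result is the following.

\begin{thm}\label{thm:q}
If Assumption \ref{asm} holds, then the following statements hold $\P_0$-a.s.\ as $n\to\infty$.
\begin{enumerate}[(i)]
\item \emph{Return.} $-\log P_\ph(X_{2n}=0)=\LL(n)^{1/3+o(1)}$.
\item \emph{Backtracking.} For $\nu\ge0$, $\;-\log P_\ph(X_n\cdot\ell\le-\LL(n)^\nu)=\LL(n)^{\max\{\nu,1/3\}+o(1)}$.
\item \emph{Slowdown.} For $0\le\nu<1/3$,
\[
-\log P_\ph(X_n\cdot\ell\le\LL(n)^\nu)=\LL(n)^{1/3+o(1)}.
\]
The threshold $1/3$ is sharp: for $1/3<\nu\le1$ the left side is at most $\LL(n)^{(1-\nu)/2+o(1)}$.
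\item \emph{Bridge.} For every $\eps>0$,
\[
P_\ph\Big(\LL(n)^{1/3-\eps}\le\max_{k\le2n}|X_k|\le\LL(n)^{1/3+\eps}\ \Big|\ X_{2n}=0\Big)\to1.
\]
\end{enumerate}
\end{thm}

In contrast, the annealed return probability decays more slowly than any power of $n$.

\begin{thm}\label{thm:a}
If Assumption \ref{asm} holds, then $\E_0[P_\ph(X_{2n}=0)]=\LL(n)^{-1+o(1)}$.
\end{thm}

The function $\LL$ does not depend on $\ell$. The estimates behind this isotropy also apply to the truncated two-point function $\tau_h(x)$, the probability that $0$ and $x$ lie in the same finite open cluster. Here and below, $|\cdot|$ is the Euclidean norm.

\begin{thm}\label{thm:2pt}
For every $h\in\R$,
\[
\lim_{|x|\to\infty}\frac{\log|x|}{|x|}\log\tau_h(x)=-\frac\pi6(h-h_*)^2 .
\]
\end{thm}

\begin{remark}
\begin{enumerate}[(i)]
\item Goswami, Rodriguez and Severo \cite{GRS} found the constant in Theorem \ref{thm:2pt}. They proved the limit along the coordinate axes, and its analogue for the sup-norm radius of a finite cluster. They state the limit for general $x$ as expected, and discuss the changes that their argument would need. See also \cite{MS} for subcritical Gaussian fields and \cite{GRSh} for the vacant set of random interlacements.
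\item In one dimension, if the trapping times have tail exponent $s$, the quenched return probability is $\exp\{-n^{s/(s+1)+o(1)}\}$ \cite{GP}. That exponent balances the cost of reaching a trap against the cost of staying in it. In Theorem \ref{thm:q} only the first cost is visible.
\item We do not determine the slowdown exponent for $1/3\le\nu<1$. Diffusive transversal fluctuations would suggest the value $\max\{1-2\nu,0\}$, but we do not prove this.
\end{enumerate}
\end{remark}

\subsection{Notation and Background}
Constants $c,C>0$ may change from line to line. They may depend on $h$, $\lambda$ and other fixed parameters, but not on $\ell$. We write $B(x,r)=\{y\in\Z^3:|y-x|_\infty\le r\}$, measure diameters in the sup-norm, and take integer parts of vectors coordinatewise. The \emph{height} of $y$ is $y\cdot\ell$, and $T_L=\inf\{n:X_n\cdot\ell\ge L\}$. By lattice symmetry we may assume that $\ell\cdot e_1\ge1/\sqrt3$. Let
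\[
a=h_*-h,\qquad L_N=\exp\left\{\frac{\pi a^2}{6}\cdot\frac N{\log N}\right\}.
\]
For every $\theta>0$,
\begin{equation}\label{convert}
N\sim\theta\,\frac{\log n}{2\lambda}\quad\Longrightarrow\quad L_N=\LL(n)^{\theta+o(1)}.
\end{equation}

An \emph{$(x,r)$-piece} is a connected set of open sites in $B(x,2r)$ of diameter at least $r/5$. If a connected open set of diameter at least $r$ contains $x$, then it contains an $(x,r)$-piece through $x$. We call $x$ \emph{$r$-good} if some $(x,r)$-piece lies in $B(x,r)$ and any two $(x,r)$-pieces are joined by an open path in $B(x,4r)$. Otherwise $x$ is \emph{$r$-bad}.

Our only input from percolation theory is the sharpness theorem of Duminil-Copin, Goswami, Rodriguez and Severo \cite[Theorem 1.1 and Corollary 1.2]{DGRS}. It gives, for each $h'\ne h_*$, constants $c>0$ and $\rho\in(0,1]$ such that
\begin{align}
\P(0\text{ is $r$-bad at level }\alpha)&\le2e^{-cr^\rho}\quad\text{for all }\alpha\le h',&&\text{if }h'<h_*,\label{super}\\
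\P(0\text{ is joined to sup-distance $r$ in }\{\ph\ge h'\})&\le e^{-cr^\rho},&&\text{if }h'>h_*,\label{sub}\\
\tau_{h'}(x)&\le e^{-c|x|^\rho}.\label{trunc}
\end{align}
The uniformity in $\alpha$ in \eqref{super} is part of the definition of strong percolation in \cite{DGRS}, and we will need it.

\begin{lem}\label{lem:chain}
Suppose that $x_j$ is $r_j$-good for each $j$, where $r_j\ge10$, $r_{j+1}\in\{r_j,r_j+1\}$ and $|x_{j+1}-x_j|_\infty\le1$. Then all the $(x_j,r_j)$-pieces are joined by open paths in $\bigcup_jB(x_j,4r_j)$.
\end{lem}
\begin{proof}
An $(x_{j+1},r_{j+1})$-piece that lies in $B(x_{j+1},r_{j+1})$ is also an $(x_j,r_j)$-piece.
\end{proof}

We next recall some standard facts about the field. By \cite[Theorem 4.3.1]{LL},
\begin{equation}\label{green}
g(x,y)=\frac3{2\pi|x-y|}+O(|x-y|^{-3}).
\end{equation}
Let $\psi^\Lambda$ be the free field with zero values outside $\Lambda$. Its covariance lies between $0$ and $g$, and $\psi^{\Z^3}=\ph$. For finite $U\subset\Lambda$, the Markov property gives $\psi^\Lambda=\psi^U+\xi^U$. Here $\xi^U$ is the harmonic extension to $U$ of the values outside $U$, and it is independent of $\psi^U$. The restrictions of $\psi^U$ to different components of $U$ are independent.

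For $f$ with finite support in $\Lambda$, let $\En(f)=\frac16\sum_{\{x,y\}}(f(x)-f(y))^2$, where the sum is over edges. Note that $\En(f)\le2\sum_xf(x)^2$. The Cameron--Martin formula states that
\begin{equation}\label{CM}
\P(\psi^\Lambda+f\in A)=\E\big[\mathbf 1_A(\psi^\Lambda)\,e^{Z-\En(f)/2}\big],
\end{equation}
where $Z$ is a linear functional of $\psi^\Lambda$ with variance $\En(f)$.

Finally, $\mu(x)$ is comparable to $e^{2\lambda x\cdot\ell}$ on $\C$. Let $G(x,y)=\sum_nP^x_\ph(X_n=y)$, and let $\mathcal R(y)$ be the effective resistance from $y$ to infinity. Then $G(y,y)=\mu(y)\mathcal R(y)$ \cite[Chapter 2]{LP}, so by the Markov property and reversibility
\begin{equation}\label{elec}
G(x,y)\le\mu(y)\mathcal R(y),\qquad G(y,x)\le\mu(x)\mathcal R(y).
\end{equation}

The proof is organized as follows. In Section \ref{sec:mgf} we bound the exponential moment of the number of visits to well connected sites. This shows that the walk cannot travel far without advancing, no matter how long the traps delay it. In Section \ref{sec:traps} we show that a trap of depth $N$ has probability $L_N^{-1+o(1)}$, and we prove Theorem \ref{thm:2pt}. In Section \ref{sec:tail} we combine the two. The nearest trap of depth $(\log n)/(2\lambda)$ is at distance about $\LL(n)^{1/3}$, and the journey to it is the main cost of a return.

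\section{The Moment Generating Function of the Number of Visits to Regular Sites}\label{sec:mgf}
Let $N$ be a large integer, and let $\rho$ be the exponent in \eqref{super} and \eqref{trunc} for $h'=h$. We use the scales
\[
t=\ce{(\log N)^{2/\rho}},\qquad R=\ce{N^{2/\rho}},\qquad\Delta=N(2R)^9,\qquad W=W_N=e^{t^2}.
\]
Thus $R$ and $\Delta$ are polynomial in $N$. The factor $W$ eventually exceeds $N^Ce^{Ct}$ for every $C$, and yet $W=L_N^{o(1)}$.

Call a site $x$ \emph{regular} if $\fl{x+j\ell}$ is $(t+\fl{j/20})$-good for every integer $j\ge0$. The main result of this section is the following deterministic lemma.

\begin{lem}\label{lem:mgf}
There is a constant $C_0$ such that the following holds with $\Theta=e^{C_0t}$. Let $Q\subset\C$ be finite, and let $\mathcal N$ be the number of visits to regular sites before the walk leaves $Q$. Then for every regular $x\in Q$,
\[
E^x_\ph\big[e^{\mathcal N/(2\Theta)}\big]\le2\sqrt{\mu(Q)/\mu(x)}\qquad\text{and}\qquad\mathcal R(x)\le\Theta e^{-2\lambda x\cdot\ell}.
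\]
\end{lem}

\begin{remark}
Spectral bounds from open paths along the bias go back to \cite{Sz03}, and the idea of watching the walk only outside the traps is from \cite{FH}. Quenched exponential moments were bounded through first moments for one-dimensional slowdown in \cite{AP}. Here that step is done by Kac's moment formula.
\end{remark}

\begin{proof}
Let $x\in\C$ be regular. By Lemma \ref{lem:chain}, there is an infinite self-avoiding open path $\gamma_x$ from $x$ in the union of the boxes $B(\fl{x+j\ell},4t+4\fl{j/20})$. A site $y$ of the $j$-th box satisfies $|y-x-j\ell|\le8t+0.35j$. Identifying an edge $b$ with its midpoint, we deduce that
\begin{equation}\label{cone}
(b-x)\cdot\ell\ge\tfrac13|b-x|-11t\qquad\text{for all }b\in\gamma_x .
\end{equation}
Summing the resistances $1/\mu(b)=e^{-2\lambda b\cdot\ell}$ along $\gamma_x$ gives the bound on $\mathcal R(x)$.

Let $f$ have finite support, and let $df(b)$ be its increment along $b$. By the Cauchy--Schwarz inequality,
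\[
\mu(x)f(x)^2\le C\Big(\sum_{b\in\gamma_x}e^{-\lambda(b-x)\cdot\ell}\Big)\sum_{b\in\gamma_x}e^{-\lambda(b-x)\cdot\ell}\mu(b)\,df(b)^2 .
\]
By \eqref{cone}, each exponential is at most $e^{11\lambda t}e^{-\lambda|b-x|/3}$. Summing over $x$, we get
\begin{equation}\label{hardy}
\sum_{x\in\C\text{ regular}}\mu(x)f(x)^2\le\Theta\sum_b\mu(b)\,df(b)^2 .
\end{equation}

Let $Q'$ be the set of regular sites of $Q$, and let $\|\cdot\|$ be the norm of $L^2(Q',\mu)$. Let $G_Q$ be the Green function of the walk killed on leaving $Q$. If $u$ is supported on $Q'$ and $f=G_Qu$, then
\[
\sum_b\mu(b)\,df(b)^2=\sum_x\mu(x)f(x)u(x)\le\|f\|\,\|u\|.
\]
With \eqref{hardy} this gives $\|f\|\le\Theta\|u\|$. So the restriction $\hat G$ of $G_Q$ to $Q'\times Q'$ has operator norm at most $\Theta$. Expanding $\mathcal N^k$ as a sum over ordered visit times and using the Markov property,
\begin{equation}\label{kac}
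\frac{E^x_\ph[\mathcal N^k]}{k!}\le(\hat G^k\mathbf 1)(x)\le\frac{\|\hat G^k\mathbf 1\|}{\sqrt{\mu(x)}}\le\Theta^k\sqrt{\mu(Q)/\mu(x)} .
\end{equation}
Now multiply by $(2\Theta)^{-k}$ and sum over $k\ge0$.
\end{proof}

To apply the lemma, we need regular sites to be unavoidable. Let $\Omega_N$ be the event that
\begin{itemize}
\item every site of $B(0,e^N)$ is $R$-good, and
\item every nearest neighbor path in $B(0,e^N)$ of diameter at least $\Delta$ contains a regular site.
\end{itemize}
We call $x$ an \emph{$N$-trap} if its open cluster in the half-space $\{y:(y-x)\cdot\ell\ge-N\}$ lies in $B(x,\Delta)$ and contains a site $y$ with $(y-x)\cdot\ell\le-N+1$.

\begin{cor}\label{cor:walk}
Let $N$ be large and $W\le L\le e^{N/2}$, and let $\sigma$ be the exit time from $B(0,WL)$. On $\Omega_N\cap\{0\in\C\}$ the following hold.
\begin{enumerate}[(a)]
\item $P_\ph(T_L\ge\sigma)\le e^{-L}$.
\item If $y\in\C\cap B(0,WL)$ has height at least $L$, then the walk from $y$ visits $\{z\in B(0,e^N):z\cdot\ell\le L/2\}$ with probability at most $e^{-\lambda L/2}$.
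\item If $B(0,WL)$ contains no $N$-trap, then $P_\ph(\sigma>n)\le2\exp\{-ne^{-2\lambda N}W^{-5}L^{-3}\}$ for all $n$.
\end{enumerate}
\end{cor}
\begin{proof}
For (a), let $Q$ be the set of sites of $\C\cap B(0,WL)$ of height less than $L$. Then $\mu(Q)\le Ce^{3N+2\lambda L}$. The first regular site $x$ that the walk visits lies in $B(0,\Delta)$, so $\mu(x)\ge ce^{-4\lambda\Delta}$. Lemma \ref{lem:mgf} gives $E_\ph[e^{\mathcal N/(2\Theta)}]\le e^{CL}$. Hence $\mathcal N\le C\Theta L$ with probability at least $1-e^{-L}$. In that case the walk leaves $Q$ at sup-distance at most $(\mathcal N+1)(\Delta+1)\le WL$ from the origin, so $T_L<\sigma$.

Next let $y\in\C\cap B(0,WL)$, and follow a self-avoiding open path from $y$ until it leaves $B(y,\Delta)$. This path has at most $C\Delta^3$ edges and contains a regular site. If its heights are at least $y\cdot\ell-H$, then by Lemma \ref{lem:mgf}
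\begin{equation}\label{res}
\mathcal R(y)\le(C\Delta^3+\Theta)\,e^{2\lambda(H-y\cdot\ell)}\le We^{2\lambda(H-y\cdot\ell)} .
\end{equation}
We can always take $H=2\Delta$. By \eqref{elec}, the probability in (b) is then at most
\[
Ce^{3N}e^{\lambda L}\cdot We^{4\lambda\Delta-2\lambda L}\le e^{-\lambda L/2}.
\]

Suppose now that $y$ is not an $N$-trap. Then its half-space cluster leaves $B(y,\Delta)$. Indeed, otherwise all neighbors of that cluster would lie in the half-space, and the full cluster of $y$ would be finite. So we can take $H=N$ in \eqref{res}. Under the hypothesis of (c), \eqref{elec} now gives
\[
E^x_\ph[\sigma]\le m:=\tfrac12W^5L^3e^{2\lambda N}\qquad\text{for all }x\in\C.
\]
As in \eqref{kac}, $E_\ph[\sigma^k]\le k!\,m^k$. Thus $E_\ph[e^{\sigma/(2m)}]\le2$, and (c) follows.
\end{proof}

\section{Bounds for the probability of a trap}\label{sec:traps}
For lower bounds we use traps with a single exit. We call $w$ an \emph{$N$-entrance} if the following two conditions hold.
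\begin{itemize}
\item There is a connected open set $K\subset B(w,2N)$ that contains $w$ and a site of height at least $w\cdot\ell+N$, and no site of $K\setminus\{w\}$ has an open neighbor outside $K$.
\item The site $w$ belongs to a connected open subset of $B(w,3R)$ of diameter at least $R$.
\end{itemize}
This event depends only on the field in $B(w,3R)$. The goal of this section is the following proposition.

\begin{prop}\label{prop:env}
Let Assumption \ref{asm} hold. As $N\to\infty$, uniformly in $\ell$,
\begin{enumerate}[(a)]
\item $\P(\Omega_N^c)\le e^{-N}$,
\item $\P(0\text{ is an $N$-trap})\le L_N^{-1+o(1)}$,
\item $\P(0\text{ is an $N$-entrance})\ge L_N^{-1-o(1)}$.
\end{enumerate}
\end{prop}

Part (b) uses a two-step bootstrap and part (c) a shift of the field around a tube, both as in \cite{GRS}. To handle non-monotone events, we take each box so small compared with its surroundings that the harmonic part of the field is almost constant on it. That part then acts as a change of level, which \eqref{super} allows.

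For a site $z$ and a scale $D$, write $U=B(z,D/5)$ and $V=B(z,D/10)$. By \eqref{green}, $\xi^U_x$ has variance at most $C/D$ for $x\in V$. For an event $A$ that depends on the field in $V$, define
\[
q_{z,D}(A,u)=\sup\big\{\P(\psi^U+\zeta\in A):\ \zeta\text{ is harmonic in $U$ and }|\zeta|\le u\text{ on }V\big\}.
\]

\begin{lem}\label{lem:one}
Let $r$ be large and $D\ge r^9$, and let $A$ depend on the field in $B(z,r)$. Let $\zeta_0\in\R$, and let $\zeta$ be a function with $|\zeta-\zeta_0|\le D^{-1/3}$ on $B(z,r)$. Then each of the numbers $\P(\psi^U+\zeta\in A)$ and $\P(\ph+\zeta_0\in A)$ is at most $6$ times the other plus $e^{-r^2}$.
\end{lem}
\begin{proof}
Write $p(\zeta)=\P(\psi^U+\zeta\in A)$. Suppose that $\zeta$ and $\zeta'$ both satisfy the hypothesis. Then $f=(\zeta-\zeta')\mathbf 1_{B(z,r)}$ has $\En(f)\le Cr^3D^{-2/3}\le Cr^{-3}$. Splitting \eqref{CM} according to whether $Z\le1$, we get
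\[
p(\zeta)\le e\,p(\zeta')+\P(Z+\En(f)>1)\le e\,p(\zeta')+e^{-cr^3}.
\]
The same holds with $\zeta$ and $\zeta'$ exchanged. Now $\P(\ph+\zeta_0\in A)=\E[p(\xi^U+\zeta_0)]$, and
\begin{equation}\label{flat}
\P\Big(\max_{B(z,r)}|\xi^U|>D^{-1/3}\Big)\le Cr^3e^{-cD^{1/3}}\le e^{-cr^3}.
\end{equation}
Averaging over $\zeta'=\xi^U+\zeta_0$ proves both inequalities.
\end{proof}

The next lemma treats many boxes along a line. Its variance computation is a simple form of an estimate of Sznitman \cite{Sz15}.

\begin{lem}\label{lem:many}
Let $D$ be large and $m\ge2$. Let $z_1,\dots,z_m$ satisfy $|z_i-z_j|\ge(|i-j|-\frac1{10})D$, and let $U_i,V_i$ be their boxes. Suppose that $\Lambda\supset\bigcup_iU_i$, and that $\zeta$ is harmonic in $\Lambda$ with $|\zeta|\le u_0$ on $\bigcup_iV_i$. If $u>0$ and $q_{z_i,D}(A_i,u_0+u)\le q\le1$ for all $i$, then for every $\theta\in(0,1)$,
\[
\P\Big(\psi^\Lambda+\zeta\in\bigcap_iA_i\Big)\le q^{\theta m}+D^{3m}\exp\left\{-\frac{\pi(1-\theta)u^2\,mD}{6(\log m+C)}\right\}.
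\]
\end{lem}
\begin{proof}
The boxes $U_i$ are disjoint and not adjacent. Condition on $\psi^\Lambda$ outside their union, and let $\xi$ be the harmonic extension. If $|\xi|\le u$ on $V_i$ for at least $\theta m$ indices $i$, then the conditional probability is at most $q^{\theta m}$.

Otherwise there are a set $I$ of at least $(1-\theta)m$ indices, sites $x_i\in V_i$ and signs such that
\[
S:=\sum_{i\in I}\pm\xi_{x_i}\ge u|I|.
\]
There are at most $D^{3m}$ choices of these data. Fix one. For $i\ne j$ we have $|x_i-x_j|\ge(|i-j|-\frac12)D$, and the covariance of $\xi_{x_i}$ and $\xi_{x_j}$ lies in $[0,g(x_i,x_j)]$. By \eqref{green},
\[
\operatorname{Var}(S)\le|I|\Big(\frac CD+2\sum_{k=1}^m\frac3{2\pi(k-\frac12)D}\Big)\le\frac{3|I|}{\pi D}(\log m+C).
\]
The lemma follows from the bound $\P(S\ge u|I|)\le\exp\{-u^2|I|^2/(2\operatorname{Var}S)\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:env}(a)]
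By \eqref{super}, the following holds except with probability $Ce^{3N-cN^2}$: every $x\in B(0,e^N)$ is $R$-good and satisfies the conditions with $j>R$ in the definition of a regular site. Let $A_x$ be the event that one of the conditions with $j\le R$ fails. It depends on the field in $B(x,2R)$, and $\P(A_x)\le Ce^{-c(\log N)^2}$. Take $D=(2R)^9$. By Lemma \ref{lem:one}, also $q_{x,D}(A_x,D^{-1/3})\le Ce^{-c(\log N)^2}$.

A path of diameter at least $\Delta=ND$ has a subpath of diameter exactly $\Delta$. This subpath contains sites $z_1,\dots,z_N$ along which one coordinate increases in steps of $D$. The box $B(0,e^N)$ contains $e^{O(N\log N)}$ such tuples. For each of them, Lemma \ref{lem:many} with $\Lambda=\Z^3$, $\zeta=0$ and $\theta=1/2$ gives
\[
\P\Big(\bigcap_iA_{z_i}\Big)\le e^{-cN(\log N)^2}+D^{3N}e^{-cND^{1/3}/\log N}.
\]
A union bound completes the proof.
\end{proof}

For part (b) we first improve the exponent in \eqref{super}, in a form that tolerates a bounded harmonic perturbation.

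\begin{lem}\label{lem:boot}
Fix $0<u<a$. For all large $M$, $\;q_{z,50M}(z\text{ is $M$-bad},u)\le\exp\{-M^{9/10}\}$.
\end{lem}
\begin{proof}
Let $s=\fl{M^{1/100}}$, $D=(4s)^9$ and $u'=(u+a)/2$. Suppose that $\zeta$ is harmonic and bounded by $u'$ on $B(y,D/10)$. By the gradient estimate \cite[Theorem 6.3.8]{LL}, $|\zeta-\zeta(y)|\le Cs/D\le D^{-1/3}$ on $B(y,4s)$. Apply Lemma \ref{lem:one} with $\zeta_0=\zeta(y)$, and then \eqref{super} with $h'=h+u'<h_*$. For some $\rho'>0$, this gives
\begin{equation}\label{small}
q_{y,D}(y\text{ is $s$-bad},u')\le Ce^{-cs^{\rho'}}.
\end{equation}

A \emph{section} is the intersection of $B(z,2M)$ with a lattice plane on which one coordinate is constant. We claim that if $z$ is $M$-bad, then there are $\fl{M/5}$ consecutive parallel sections that each contain an $s$-bad site.

Suppose not, and let $\Sigma$ be the union of all sections that consist of $s$-good sites. It contains sections in all three directions, so it is connected. Every $(z,M)$-piece meets $\Sigma$ at some site $y$, and hence contains a $(y,s)$-piece. By Lemma \ref{lem:chain}, all $(z,M)$-pieces are joined in $B(z,4M)$. Moreover, $\Sigma\cap B(z,M/2)$ contains a segment of $\fl{M/2}$ sites. Lemma \ref{lem:chain} along this segment produces a $(z,M)$-piece in $B(z,M)$. So $z$ is $M$-good, which proves the claim.

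Thus, if $z$ is $M$-bad, there are $m=\fl{M/(6D)}$ sites of $B(z,2M)$ that are $s$-bad and along which one coordinate increases in steps of $D$. We apply Lemma \ref{lem:many} with $\Lambda=B(z,10M)$ and $\theta=1/2$, and with $u$ and $u'-u$ in place of $u_0$ and $u$. By \eqref{small},
\[
q_{z,50M}(z\text{ is $M$-bad},u)\le(CM^3)^m\Big[\big(Ce^{-cs^{\rho'}}\big)^{m/2}+D^{3m}e^{-cM/\log M}\Big].
\]
Since $m$ is of order $M^{0.91}$, the right side is at most $\exp\{-M^{9/10}\}$ for large $M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:env}(b)]
Let $M=\ce{(\log N)^3}$, $D=50M$ and $m=\fl{N/D}-1$. Fix a unit vector $\ell'$ orthogonal to $\ell$. Suppose that $0$ is an $N$-trap, with half-space cluster $K$. For each $1\le k\le m$, the set $K$ contains a site $y$ with $|y\cdot\ell+kD|\le1$. Consider the sites $y_j=\fl{y+j\ell'}$ for $0\le j\le4\Delta$. All sites of the boxes $B(y_j,4M)$ have height at least $-N$. If every $y_j$ were $M$-good, then $K$ would meet $B(y_{4\Delta},M)$ by Lemma \ref{lem:chain}. This is impossible, since two sites of $K$ are at Euclidean distance at most $2\sqrt3\Delta$.

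Hence there are $M$-bad sites $z_1,\dots,z_m\in B(0,6\Delta)$ with $|z_k\cdot\ell+kD|\le3$. For fixed $u\in(0,a)$ and $\theta\in(0,1)$, Lemmas \ref{lem:many} and \ref{lem:boot} give
\[
\P(0\text{ is an $N$-trap})\le(C\Delta^3)^m\left[e^{-\theta mM^{9/10}}+D^{3m}\exp\left\{-\frac{\pi(1-\theta)u^2\,mD}{6(\log m+C)}\right\}\right].
\]
Here $m\log(\Delta D)=O(N/(\log N)^2)$, while $mM^{9/10}$ is of order $N/(\log N)^{3/10}$. Also $mD\sim N$ and $\log m\sim\log N$. So the right side is
\[
\exp\left\{-\Big(\frac\pi6(1-\theta)u^2+o(1)\Big)\frac N{\log N}\right\}.
\]
Now let $\theta\to0$ and $u\to a$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:env}(c)]
We construct a deterministic shift that creates an entrance in a typical field. It makes a thin tube slightly supercritical and a shell around it slightly subcritical, and it opens one corridor through the shell.

Fix $\eps\in(0,1/10)$ and let $b=N^\eps$. Let $d(y)$ be the Euclidean distance from $y$ to the segment $[0,N\ell]$. Let $F$ be the continuous function with
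\[
F=-a+\eps\ \text{ on }[0,b],\qquad F=-a-\eps\ \text{ on }[b^2,5b^2],\qquad F=0\ \text{ on }[N/b,\infty),
\]
and such that $F(v)$ is affine in $\log v$ on each of the two remaining intervals. Put $r=\fl{b/10}$, $J=\ce{5b^2}$ and $J'=\ce{2N/b}$. Define a corridor $O$ and its walls $O'$ by
\begin{align*}
O&=\{-je_1:0\le j\le J'\}\cup B(0,r)\cup B(-J'e_1,r),\\
O'&=\{-je_1\pm e_i:\ 2b\le j<J,\ i=2,3\}.
\end{align*}
Note that $d(-je_1)=j$, because $\ell\cdot e_1>0$. The shift is $f=F\circ d+(\mathbf 1_O-\mathbf 1_{O'})\log N$.

We first compute its energy. The gradient of $F\circ d$ is $O(1/d)$, and it vanishes unless $b\le d\le N/b$. It changes by $O(d^{-2})$ over a unit distance, except near the four surfaces where $F$ has a corner. Therefore, replacing the sum in $\En$ by an integral and dropping the two end caps causes an error $O(N/b)$. This gives
\[
\En(F\circ d)=\frac N6\int_0^\infty F'(v)^2\,2\pi v\,dv+O(N/b)=\frac\pi3\Big(4\eps+\frac{(a+\eps)^2}{1-3\eps}+o(1)\Big)\frac N{\log N}.
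\]
The other part of $f$ has energy $O((N/b+b^3)(\log N)^2)=o(N/\log N)$. So $\En(f)$ has the same asymptotics.

By \eqref{super}, \eqref{sub} and a union bound, the following hold with probability tending to one.
\begin{enumerate}
\item The sites $\fl{j\ell}$, $0\le j\le N$, are $r$-good at level $h_*-\eps$.
\item The sites $-je_1$, $J'\le j\le2R$, are $r$-good at level $h$.
\item The set $\{\ph\ge h_*+\eps\}\cap B(0,2N)$ has no connected subset of diameter at least $b^2$.
\item $|\ph|\le\frac12\log N$ on $B(0,2N)$.
\end{enumerate}
We claim that $w=-Je_1$ is then an $N$-entrance for the field $\ph+f$. In the rest of the proof, ``open'' refers to this field.

By (4), the set $O$ is open and $O'$ is closed. The boxes $B(-je_1,4r)$ with $j\ge J'$ lie in the region where $f\ge0$. So (2) and Lemma \ref{lem:chain} join $O$ to $B(-2Re_1,r)$. This gives the second condition in the definition of an entrance.

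Let $K_0$ be the cluster of $0$ among the open sites other than $w$, and let $K=K_0\cup\{w\}$. The boxes $B(\fl{j\ell},4r)$ in (1) lie in $\{d\le b\}$, where every site with $\ph\ge h_*-\eps$ is open. By Lemma \ref{lem:chain}, $K$ contains a site of height at least $N-b\ge w\cdot\ell+N$.

It remains to show that $K\subset B(w,2N)$. Consider a self-avoiding open path from $0$ that avoids $w$. If it enters the walled segment $\{-je_1:2b\le j<J\}$, then it cannot leave it. Suppose that it avoids this segment and reaches $\{d\ge4b^2\}$. Then it has a subpath of diameter at least $b^2$ in $\{b^2\le d\le4b^2+1\}\setminus(O\cup O')$. On this subpath $f=-a-\eps$, so $\ph\ge h_*+\eps$, which contradicts (3). This proves the claim.

Let $A$ be the event that $w$ is an $N$-entrance. We have shown that $\P(\ph+f\in A)\to1$. By \eqref{CM} applied to $-f$, and Chebyshev's inequality for $Z$,
\[
\P(\ph\in A)=\E\big[\mathbf 1_A(\ph+f)\,e^{-Z-\En(f)/2}\big]\ge\tfrac12\exp\Big\{-\tfrac12\En(f)-2\sqrt{\En(f)}\Big\}.
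\]
Part (c) follows from translation invariance on letting $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2pt}]
Let $N=\ce{|x|}$. For the lower bound, use the preceding construction with $\ell=x/|x|$, $O=B(0,r)\cup B(x,2r)$ and $O'=\emptyset$. Here $a=h_*-h$ may be any real number. By (1) and (4), the sites $0$ and $x$ are connected in $\{\ph+f\ge h\}$. By (3), their cluster lies in $\{d<4b^2\}$. The energy computation is unchanged, and the lower bound follows.

The upper bound is trivial for $h=h_*$. For $h\ne h_*$, take $\ell=-x/|x|$, and define $\Delta$ using the exponent in \eqref{trunc}. By \eqref{trunc}, the cluster of $0$ is finite and leaves $B(0,\Delta)$ with probability at most $e^{-N}$. If the cluster contains $x$ and lies in $B(0,\Delta)$, then $0$ is an $N$-trap. For $h<h_*$ we conclude by Proposition \ref{prop:env}(b).

For $h>h_*$, redefine a site to be $r$-bad if an open path joins it to sup-distance $r$. Then \eqref{small} holds with $|a|$ in place of $a$, by \eqref{sub} and monotonicity. Every site of a connected open set of diameter at least $2r$ is now $r$-bad. This gives both the claim in the proof of Lemma \ref{lem:boot} and the sites $z_k$ in the proof of Proposition \ref{prop:env}(b). The rest of those two proofs is unchanged.
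\end{proof}

\section{The Quenched Cost of a Return}\label{sec:tail}
The remaining theorems are consequences of the following proposition.

\begin{prop}\label{prop:main}
Let Assumption \ref{asm} hold, and fix $\nu>0$. Put $L=L_N^\nu$, and let $\sigma$ be the exit time from $B(0,WL)$. The following hold for large $N$.
\begin{enumerate}[(a)]
\item Outside an event of $\P_0$-probability at most $Ce^{-N}$,
\[
P_\ph(X_k\cdot\ell\le L/2\text{ for some }k\ge\sigma)\le e^{-cL}.
\]
\item Outside an event of $\P_0$-probability at most $L_N^{3\nu-1+o(1)}$,
\[
P_\ph(\sigma>n)\le2\exp\big\{-ne^{-(2\lambda+o(1))N}\big\}\quad\text{for all }n.
\]
\item Let $0<\beta\le\nu$ and $\nu+2\beta>1$. Outside an event of $\P_0$-probability at most $Ce^{-N}$,
\[
P_\ph\big(\text{$X_k$ is within distance $L_N^\beta$ of an $N$-entrance for some }k<\sigma\big)\ge\tfrac12 .
\]
\end{enumerate}
\end{prop}

We first deduce the theorems, and then prove the proposition.

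\begin{proof}[Proof of Theorem \ref{thm:q}]
By the Borel--Cantelli lemma, $\P_0$-a.s.\ the event $\Omega_N$ and the conclusions of (a) and (c) hold for all large $N$. The same is true of (b) when its exponent is less than $1/3$. Countably many choices of the parameters will suffice. Fix a small $\delta>0$.

\emph{Upper bounds on the probabilities.} Take $N=\fl{(1-\delta)(\log n)/(2\lambda)}$. Parts (a) and (b) with $L=L_N^{1/3-\delta}$ give
\begin{equation}\label{upper}
P_\ph(\sigma>n)\le2e^{-n^{\delta/2}},\qquad P_\ph(X_n\cdot\ell\le L/2)\le e^{-cL}+2e^{-n^{\delta/2}}.
\end{equation}
By \eqref{convert}, $L=\LL(n)^{(1-\delta)(1/3-\delta)+o(1)}$. Letting $\delta\to0$ proves the upper bounds in (i), in (ii) for $\nu\le1/3$, and in (iii) for $\nu<1/3$. For (ii) with $\nu>1/3$, note that a site of height at most $-\LL(n)^\nu$ lies outside $B(0,WL_N^\nu)$. So (a) bounds the probability by $\exp\{-cL_N^\nu\}$, which suffices.

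\emph{Lower bounds on the probabilities.} Now take $N=\ce{(1+\delta)(\log n)/(2\lambda)}$. Let $w$ be an $N$-entrance with set $K$. Choose a site $y\in K$ that maximizes $\mu$, and call it a \emph{bottom} of $w$. By reversibility,
\[
P^y_\ph(X_k=w)\le\mu(w)/\mu(y)\le Ce^{-2\lambda N}.
\]
The walk can leave $K$ only through $w$. Hence, for large $n$,
\begin{equation}\label{stay}
P^y_\ph(X_k\in K\text{ for all }k\le n)\ge\tfrac12 .
\end{equation}
By reversibility and the Cauchy--Schwarz inequality, for $k\le n$,
\begin{equation}\label{wait}
P^y_\ph(X_{2k}=y)\ge\sum_{z\in K}P^y_\ph(X_k=z)^2\,\frac{\mu(y)}{\mu(z)}\ge\frac1{4|K|}\ge cN^{-3}.
\end{equation}

Suppose that $\Omega_N$ holds and that $x,x'\in B(0,e^N)$ lie in open clusters of diameter at least $R$. By Lemma \ref{lem:chain}, they are joined by an open path of length at most $CR^3(|x-x'|+1)$. The walk follows each step of this path with probability at least $e^{-2\lambda}/6$.

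By (c) with $\nu=\beta=1/3+\delta$, there is an $N$-entrance with a bottom $y\in B(0,2WL_N^{1/3+\delta})$. Let $x\in\C\cap B(0,e^N)$ have the parity of $n$ and satisfy $|x|\le\sqrt n$. Make the walk follow such a path from $0$ to $y$, wait as in \eqref{wait}, and then follow such a path to $x$. This gives
\begin{equation}\label{lower}
P_\ph(X_n=x)\ge\exp\big\{-CR^3\big(WL_N^{1/3+\delta}+|x|\big)\big\}.
\end{equation}
Taking $x=0$, or an open neighbor of $0$, proves the lower bounds in (i) and in (iii) for $\nu<1/3$. For (ii), let $z=\fl{-(\LL(n)^\nu+2R)\ell}$. The box $B(z,R)$ contains a $(z,R)$-piece, which lies in $\C$ by Lemma \ref{lem:chain}. This piece has sites of both parities, all of height at most $-\LL(n)^\nu$, and we apply \eqref{lower} to one of them.

Now let $1/3<\nu\le1$. Apply (c) with $\nu'=\nu/(1+2\delta)$ in place of $\nu$, and with $\beta=(1-\nu')/2+\delta$. For small $\delta$ we have $\beta\le\nu'$. When the walk first comes within distance $L_N^\beta$ of an $N$-entrance, make it follow a path to a bottom and then stay in $K$ for $n$ steps. By (c) and \eqref{stay}, the walk remains in $B(0,2WL_N^{\nu'})$ until time $n$ with probability at least $\frac14\exp\{-CR^3L_N^\beta\}$. All sites of this box have height at most $\LL(n)^\nu$. Letting $\delta\to0$ completes the proof of (iii).

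\emph{The bridge.} Return to $N=\fl{(1-\delta)(\log n)/(2\lambda)}$, with $\delta$ small compared with $\eps$. By \eqref{upper}, the event $\max_{k\le2n}|X_k|<\LL(n)^{1/3-\eps}$ has probability at most $2e^{-n^{\delta/2}}$. By (a) with $\nu=1/3+\eps$,
\[
P_\ph\Big(\max_{k\le2n}|X_k|>\LL(n)^{1/3+\eps},\ X_{2n}=0\Big)\le\exp\big\{-\LL(n)^{1/3+\eps/2}\big\}.
\]
By (i), both bounds are negligible compared with $P_\ph(X_{2n}=0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:a}]
Take $N=\fl{(1-\delta)(\log n)/(2\lambda)}$. Parts (a) and (b) of Proposition \ref{prop:main} with $\nu=\delta$ give
\[
\E_0[P_\ph(X_{2n}=0)]\le L_N^{3\delta-1+o(1)}.
\]

For the lower bound, take $N=\ce{(1+\delta)(\log n)/(2\lambda)}$. By \eqref{trunc}, the origin lies in a finite cluster of diameter at least $R$ with probability at most $e^{-N}$. By Proposition \ref{prop:env}(c), it is therefore an $N$-entrance in $\C$ with probability at least $L_N^{-1-o(1)}$. A bottom of this entrance lies in $B(0,2N)$. By a union bound and translation invariance, the origin lies in $\C$ and is a bottom of some $N$-entrance with probability at least $cN^{-3}L_N^{-1-o(1)}$. With \eqref{wait}, this gives $\E_0[P_\ph(X_{2n}=0)]\ge L_N^{-1-o(1)}$. The theorem follows from \eqref{convert} on letting $\delta\to0$.
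\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
(a) We work on $\bigcap_{j\ge N}\Omega_j$, whose complement has $\P_0$-probability at most $Ce^{-N}$. Write $l_j=L_j^\nu$, and consider the following property for each $j\ge N$. The walk stays in $B(0,W_jl_j)$ up to time $T_{l_j}$, and afterwards it never visits a site of $B(0,e^j)$ of height at most $l_j/2$. By Corollary \ref{cor:walk}(a) and (b), this fails for some $j\ge N$ with quenched probability at most
\[
\sum_{j\ge N}\big(e^{-l_j}+e^{-\lambda l_j/2}\big)\le e^{-cL}.
\]
Suppose that it holds for all $j\ge N$. Since $W_{j+1}l_{j+1}\le e^j$, the height exceeds $l_j/2$ between times $T_{l_j}$ and $T_{l_{j+1}}$. So it exceeds $L/2$ at all times after $T_L$, and $T_L<\sigma$.

(b) By Proposition \ref{prop:env}(b), the box $B(0,WL)$ contains an $N$-trap with probability at most $L_N^{3\nu-1+o(1)}$. Since $W^5L^3=e^{o(N)}$, the claim follows from Corollary \ref{cor:walk}(c).

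(c) Let $\mathbf P$ be the joint law of the unconditioned field and the walk started at $0$. Put $u=L_N^\beta$, $m=\fl{L/u}$ and $D=(3R)^9$. Let $\mathcal F_k$ be generated by the field at heights less than $ku+1$ and by the walk up to time $T_{ku}$. That part of the walk uses only that part of the field. Hence, given $\mathcal F_k$, the rest of the field has its usual conditional law.

On $\{T_{ku}<\infty\}$, let $S_k$ be the set of sites of $D\Z^3$ within distance $u/4$ of $X_{T_{ku}}+u\ell/2$. Then $|S_k|\ge c(u/D)^3$. The boxes $U_w=B(w,D/5)$, $w\in S_k$, are disjoint and not adjacent. They and their boundaries lie at heights strictly between $ku+1$ and $(k+1)u$. Call $w$ \emph{flat} if $|\xi^{U_w}|\le D^{-1/3}$ on $B(w,3R)$. Let $H_k$ be the event that $T_{ku}<\infty$, every $w\in S_k$ is flat, and no $w\in S_k$ is an $N$-entrance. Then $H_k\in\mathcal F_{k+1}$.

Condition on $\mathcal F_k$ and on the field outside these boxes. The sites $w\in S_k$ are then $N$-entrances independently of each other. By Lemma \ref{lem:one} and Proposition \ref{prop:env}(c), each flat site is an $N$-entrance with conditional probability at least $p=L_N^{-1-o(1)}$. Thus $\mathbf P(H_k\mid\mathcal F_k)\le\exp\{-cp(u/D)^3\}$, and
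\[
\mathbf P\Big(\bigcap_{k=1}^mH_k\Big)\le\exp\{-cpm(u/D)^3\}\le\exp\big\{-L_N^{\nu+2\beta-1-o(1)}\big\}\le e^{-N}.
\]

By \eqref{flat}, all sites of $B(0,e^N)$ are flat except with probability $e^{-N}$. By Proposition \ref{prop:env}(a) and Corollary \ref{cor:walk}(a), $\mathbf P(0\in\C,\ T_L\ge\sigma)\le2e^{-N}$. Suppose that $0\in\C$ and that none of these three exceptional events occurs. Then for some $k\le m$ the set $S_k$ contains an $N$-entrance. It lies within distance $u$ of $X_{T_{ku}}$, and $T_{ku}\le T_L<\sigma$. So the event in (c) fails with annealed probability at most $Ce^{-N}$, and Markov's inequality completes the proof.
\end{proof}

\end{document}
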